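\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
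\newcommand{\perf}{\mathrm{perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bld}{\mathrm{Bld}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The higher Frobenius via bisets and Verdier quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan proved that the Nikolaus--Scholze Frobenius extends to an action of $B\N$ on the $\infty$-category of $F_p$-stable $\E_\infty$-rings, and deduced a fully faithful integral model for simply connected finite complexes. We give a short proof of these theorems. The action is constructed without genuine equivariant spectra, global algebras or partial $K$-theory. Its coherence comes from the universal property of a Verdier quotient, together with one induction on rank in a category of bisets.
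\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Frobenius of a commutative $\F_p$-algebra commutes with itself, and in algebra there is nothing more to say about this. In homotopy theory such a commutation is extra structure. Yuan \cite{Yuan} constructed this structure for the Frobenius $\varphi\colon A\to A^{tC_p}$ of Nikolaus and Scholze \cite{NS}. He then used it to glue the rational models of Sullivan \cite{Sul} and the $p$-adic models of Mandell \cite{Man} into an integral model for spaces. The purpose of this paper is to give a simpler proof of his results.

\subsection{Summary of results}

Fix a prime $p$. For an elementary abelian $p$-group $V$ with reduced real regular representation $\rho$, the \emph{proper Tate construction} of a spectrum $X$ with $V$-action is
\[
X^{\tau V}=\colim_n\,(S^{n\rho}\otimes X)^{hV}.
\]
This is the usual formula for the geometric fixed points of the Borel spectrum of $X$, and $X^{\tau C_p}=X^{tC_p}$. If the action is trivial, there is a map $\can\colon X\to X^{hV}\to X^{\tau V}$.

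\begin{defn}
A spectrum $X$ is \emph{$F_p$-stable} if it is $p$-complete and $\can\colon X\to X^{\tau V}$ is an equivalence for all elementary abelian $p$-groups $V$. We write $\CAlg^F_p$ for the $\infty$-category of $F_p$-stable $\E_\infty$-rings, and $\psi=\can^{-1}\circ\varphi$ for the Frobenius, viewed as an endomorphism of its identity functor.
\end{defn}

The main theorem is the following \cite[Theorem A]{Yuan}.

\begin{thmA}[Frobenius Action]
There is a monoidal functor $B\N\to\Fun(\CAlg^F_p,\CAlg^F_p)$ which carries the morphism $1\in\N$ to $\psi$.
\end{thmA}

Call $A\in\CAlg^F_p$ \emph{$p$-perfect} if $\psi_A$ is invertible. On the full subcategory $\CAlg^{\perf}_p$ of such rings the action inverts every morphism of $B\N$, so it factors through an action of $|B\N|=S^1$. Put $\CAlg_p^{\varphi=1}=(\CAlg^{\perf}_p)^{hS^1}$. The $p$-complete sphere $\bS_p$ lifts to an initial object of this $\infty$-category, and we write $\bS_p^X$ for the limit of the constant $X$-indexed diagram on it.

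\begin{thmB}[$p$-adic Model]
On simply connected $p$-complete spaces with finite total $\F_p$-cohomology, $X\mapsto\bS_p^X$ is a fully faithful contravariant functor to $\CAlg_p^{\varphi=1}$. An object $A$ is in its essential image if and only if $A$ is a finite $\bS_p$-module and $\F_p\to A\otimes\F_p$ is an isomorphism on $\pi_k$ for all $k\geq-1$.
\end{thmB}

Let $\CAlg^{\perf}$ consist of the $\E_\infty$-rings whose $p$-completion is $p$-perfect for all $p$, and put
\[
\CAlg^{\varphi=1}=\CAlg^{\perf}\times_{\prod_p\CAlg^{\perf}_p}\prod_p\CAlg^{\varphi=1}_p .
\]
This $\infty$-category has finite limits, and the sphere $\bS$ lifts to an initial object of it.

\begin{thmC}[Integral Model]
On simply connected finite complexes, $X\mapsto\bS^X$ is a fully faithful contravariant functor to $\CAlg^{\varphi=1}$.
\end{thmC}

\subsection{The Frobenius action}

Our proof of Theorem A rests on two observations. Both concern a $(2,1)$-category $\B$ of elementary abelian $p$-groups and bisets, in which each morphism has a degree in $\N$.

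The first is that coherence is easier to obtain for categories than for rings. The category $\B$ acts on symmetric monoidal $\infty$-categories by $\D\mapsto\Fun(BV,\D)$ for formal reasons. If $\D$ is stable, then $\Fun(BV,\D)$ has a Verdier quotient in which the unit has endomorphisms $\End(\one_\D)^{\tau V}$. Descending to a quotient is a property of a functor, so no further coherence has to be supplied.

The second concerns functors from $\B$ to an $\infty$-category with $p$-complete mapping spaces. If such a functor inverts the morphisms of degree zero, then it amounts to one object with one endomorphism (Theorem \ref{thm:univ}). Indeed, for $r\geq2$ the space of ways to extend it from rank $r-1$ to rank $r$ is contractible, because the Steinberg module has no mod $p$ group homology.

\subsection{Relationship to other work}

Theorems A, B and C are Yuan's. So is the plan of letting a $Q$-construction act and then collapsing it using the Steinberg module and $p$-completeness; our $\B$ is a biset description of the $2$-categorical $Q$-construction in \cite[\S7.4]{Yuan}. Yuan builds the action from genuine equivariant spectra and global algebras. To collapse it he introduces partial $K$-theory, compares its $S_\bullet$- and $Q$-descriptions, and computes it for $\F_p$. Nikolaus's recent construction of the analogous action on coalgebras \cite{Nik26} also uses genuine spectra and quotes this computation. Another route to the computation goes through reductive Borel--Serre categories \cite{CJ,Jan}. We use none of these results, and we do not reprove Yuan's auxiliary theorems on global algebras and partial $K$-theory. The integral models of \cite{Ant,Hor} have different targets.

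Several ingredients are familiar. The rank filtration goes back to Quillen \cite{Qui}. The exactness of tensor powers modulo induced objects, and the use of initiality to identify Tate diagonals, come from \cite[\S\S III.1, III.3]{NS}; see also \cite[\S2.2]{Car} and \cite[\S2.3]{Wil}. Proper Tate constructions are described by Verdier quotients in \cite{AMGR}. Our deduction of Theorem B follows \cite[\S7]{Yuan}, where the idea is credited to Nikolaus and Mandell. We shorten the treatment of spherical Witt vectors, and in Theorem C we replace an appeal to \cite{ManZ} by a check on spheres.

\subsection{Organization}

We study $\B$ in \S\ref{sect:bisets} and the Verdier quotients in \S\ref{sect:cat}. In \S\ref{sect:action} we prove Theorem A, and in \S\ref{sect:models} we deduce Theorems B and C.

\subsection{Notation and conventions}

\begin{itemize}
\item The letters $H,K,V$ denote elementary abelian $p$-groups, and $\rk$ denotes rank.
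\item A space is \emph{$p$-complete} if it is local with respect to $\F_p$-homology equivalences. Such spaces are closed under limits. Hence if $\X$ has $p$-complete mapping spaces, so does every $\Fun(\mathcal{I},\X)$.
\item We write $\Map$ for mapping spaces and $\map$ for mapping spectra. We enlarge the universe when forming $\infty$-categories of endofunctors.
\end{itemize}

\section{Bisets and the monoid $\N$}\label{sect:bisets}

In \S\ref{sub:B} we define $\B$ and its degree functor to $B\N$. In \S\ref{sub:rank} we prove that this functor is, $p$-adically, the localization at the morphisms of degree zero.

\subsection{A category of bisets}\label{sub:B}

The $\infty$-category $\CMon$ of $\E_\infty$-monoids in spaces has a presentably symmetric monoidal structure for which the free functor is symmetric monoidal \cite[\S\S4--5]{GGN}. The monoid $\Free(BH)$ is the groupoid of finite free $H$-sets. A map $\Free(BV)\to\Free(BH)$ is therefore a finite set $U$ with commuting actions of $V$ and $H$, the latter free. Maps compose by balanced product, and their tensor product is the Cartesian product of bisets.

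\begin{defn}
Let $\B\subset\CMon^{\op}$ be the subcategory whose objects are the $\Free(BV)$, denoted simply by $V$, and whose morphisms $H\to V$ are the bisets $U$ on which $V$ acts transitively. The \emph{degree} of $U$ is $\log_p|U/H|$. Its \emph{kernel} $\ker U\subset V$ is the common stabilizer of its points. We call $U$ an \emph{inflation} if $\deg U=0$, and a \emph{norm} if $\ker U=0$.
\end{defn}

Transitivity holds for equivalences and is preserved by composition and products. So $\B$ inherits a symmetric monoidal structure, given on objects by the product of groups. The degree is additive under composition and products. Since $B\N$ is an ordinary category, this is all that is needed to obtain a monoidal functor $\deg\colon\B\to B\N$. Counting the elements of $U\colon H\to V$ gives
\begin{equation}\label{eq:rank}
\rk V=\rk H+\deg U+\rk\ker U .
\end{equation}
In particular, $\rk\ker U$ is additive under composition too.

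\begin{lem}\label{lem:B}\leavevmode
\begin{enumerate}
\item No morphism of $\B$ lowers rank, and a morphism which preserves rank is invertible.
\item For $K\subset V$, let $q_K\colon V/K\to V$ be the inflation given by the biset $V/K$. Composition with $q_K$ is a fully faithful functor $\Map(H,V/K)\to\Map(H,V)$, whose image consists of the $U$ with $K\subset\ker U$.
\item The full subcategory of $\B_{0/}$ spanned by the norms $0\to V$ is the ordinary category of elementary abelian $p$-groups and injections.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:rank}, since a morphism which is both an inflation and a norm is a bitorsor. In (2), composition with $q_K$ regards a $V/K$-action as a $V$-action. For (3), every norm $0\to V$ is isomorphic to the free orbit $\nu_V=V$. A map $\nu_H\to\nu_V$ under $0$ is a biset together with an isomorphism of its underlying $V$-set with $V$. This is a free action of $H$ on $V$ commuting with translations, that is, an injection $H\to V$.
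\end{proof}

The space of inflations $0\to V$ is contractible, since such a biset is a single point. We write $c_V$ for this inflation. Likewise $\Map(0,0)$ is contractible.

\subsection{Induction on the rank}\label{sub:rank}

We need two standard facts.

\begin{rec}[{\cite[\S4.1]{AF}}]\label{rec:cyl}
Suppose that the objects of an $\infty$-category $\mathcal{A}$ are partitioned into full subcategories $\mathcal{A}_0$ and $\mathcal{A}_1$, with no morphisms from $\mathcal{A}_1$ to $\mathcal{A}_0$. Let $\mathcal{L}\subset\Fun([1],\mathcal{A})$ be the full subcategory of arrows from $\mathcal{A}_0$ to $\mathcal{A}_1$. Then
\[
\mathcal{A}\simeq\mathcal{A}_0\amalg_{\mathcal{L}\times\{0\}}(\mathcal{L}\times[1])\amalg_{\mathcal{L}\times\{1\}}\mathcal{A}_1 .
\]
\end{rec}

\begin{rec}[\cite{Sol,Hum}]\label{rec:steinberg}
Let $\Bld_r$ be the poset of nonzero proper subspaces of $\F_p^r$, and let $\GL_r=\GL_r(\F_p)$. For $r\geq2$, the reduced $\F_p$-homology of $\Bld_r$ is concentrated in degree $r-2$, where it is the Steinberg module. This module is projective, irreducible and nontrivial, so its group homology vanishes in all degrees. Hence $|\Bld_r|_{h\GL_r}\to B\GL_r$ is an $\F_p$-homology equivalence.
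\end{rec}

We write $\Fun^0$ for the full subcategory of functors which invert all morphisms of degree zero.

\begin{thm}\label{thm:univ}
If $\X$ is an $\infty$-category with $p$-complete mapping spaces, then
\[
\deg^*\colon\Fun(B\N,\X)\to\Fun^0(\B,\X)
\]
is an equivalence.
\end{thm}

Let $\B_r\subset\B$ be the full subcategory of groups of rank at most $r$. We first compute one colimit.

\begin{lem}\label{lem:colim}
Let $F\in\Fun^0(\B_{r-1},\X)$ with $\X$ cocomplete, and let $0<\rk V\leq r$. Let $\mathcal{N}(V)\subset\B_{/V}$ be the full subcategory of morphisms $H\to V$ which are not norms. Then the object $c_V$ induces an equivalence
\[
F(0)\to\colim_{(H\to V)\in\mathcal{N}(V)}F(H).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:B}(2), the space of maps $U\to q_K$ in $\B_{/V}$ is contractible if $K\subset\ker U$ and empty otherwise. So the $q_K$ with $K\neq0$ span a poset, whose inclusion in $\mathcal{N}(V)$ has the left adjoint $U\mapsto q_{\ker U}$ and is therefore cofinal. This poset has the initial object $c_V$. Its morphisms have degree zero, so $F$ inverts them.
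\end{proof}

\begin{prop}\label{prop:step}
Let $\X$ be any $\infty$-category, let $r\geq1$ and $F\in\Fun^0(\B_{r-1},\X)$, and put $E=F(0)$. The space of extensions of $F$ to an object of $\Fun^0(\B_r,\X)$ is a fiber of the restriction map
\[
\Map\big(B\GL_r,\Map(E,E)\big)\to\Map\big(|\Bld_r|_{h\GL_r},\Map(E,E)\big).
\]
Evaluation at the base point of $B\GL_r$ sends an extension $\widetilde F$ to $\widetilde F(c_V)^{-1}\widetilde F(\nu_V)$, where $V=\F_p^r$.
\end{prop}

\begin{proof}
Every value of an extension is equivalent to $E$. We may therefore embed $\X$ fully faithfully in a cocomplete $\infty$-category and work there.

Let $\mathcal{G}$ be the groupoid of objects of rank $r$. Let $\cP$ be the $\infty$-category of arrows $H\to V$ with $\rk H<r=\rk V$, and regard $F$ as a functor on $\cP$ via the source. By Recollection \ref{rec:cyl}, an extension of $F$ to $\B_r$ is a functor $\widetilde F$ on $\mathcal{G}$ together with a transformation $F(H)\to\widetilde F(V)$ of functors on $\cP$. The arrows $c_V$ span a copy of $\mathcal{G}$ inside $\cP$. By two-out-of-three, an extension inverts all inflations if and only if it inverts the $c_V$, and in that case they identify $\widetilde F|_{\mathcal{G}}$ with the constant functor $E$. The space we want is thus the fiber of
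\begin{equation}\label{eq:fiber}
\Map(\colim_{\cP}F,E)\to\Map(\colim_{\mathcal{G}}E,E)
\end{equation}
over the tautological point.

Let $\mathcal{R}\subset\cP$ consist of the norms with source $0$, and let $\cP'$ consist of the other objects. There are no morphisms from $\cP'$ to $\mathcal{R}$. By Lemma \ref{lem:B}(3), $\mathcal{R}\simeq B\GL_r$. An arrow from $\mathcal{R}$ to $\cP'$ is a chain $0\to K\to V$ with $0<\rk K<r$ whose composite is a norm. Both of its maps are then norms. By Lemma \ref{lem:B}(3) again, these arrows form the category of injections $K\to V$ with $0<\rk K<r=\rk V$, whose classifying space is $|\Bld_r|_{h\GL_r}$. Recollection \ref{rec:cyl} now gives a pushout square
\[
\begin{tikzcd}
E\otimes|\Bld_r|_{h\GL_r}\arrow[r]\arrow[d] & \colim_{\cP'}F\arrow[d]\\
E\otimes B\GL_r\arrow[r] & \colim_{\cP}F .
\end{tikzcd}
\]
Comparing with \eqref{eq:fiber}, it remains to show that $\colim_{\mathcal{G}}E\to\colim_{\cP'}F$ is an equivalence.

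Since $\mathcal{G}$ is a groupoid, this may be checked over each $V\in\mathcal{G}$. The fiber $\cP'_V$ consists of $\mathcal{N}(V)$ and the norms $K\to V$ with $0<\rk K<r$. For such a norm, additivity of $\rk\ker$ gives $\mathcal{N}(V)_{/K}=\mathcal{N}(K)$. In the composite
\[
E\to\colim_{\mathcal{N}(K)}F\to F(K),
\]
the first map is an equivalence by Lemma \ref{lem:colim}, and the composite is the equivalence $F(c_K)$. So $F|_{\cP'_V}$ is left Kan extended from $\mathcal{N}(V)$, and its colimit is $E$ by Lemma \ref{lem:colim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
As $\X$ may be replaced by $\Fun([1],\X)$, it suffices to treat maximal subgroupoids. For $r\geq2$, the space in Proposition \ref{prop:step} is contractible, by Recollection \ref{rec:steinberg} and the $p$-completeness of $\Map(E,E)$. For $r=1$ the building is empty and $\GL_1$ has order prime to $p$, so the space is $\Map(E,E)$. Since $\B_0$ is a point and $\B$ is the union of the $\B_r$, the assignment
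\[
F\longmapsto\big(F(0),\ F(c_{C_p})^{-1}F(\nu_{C_p})\big)
\]
identifies $\Fun^0(\B,\X)^\simeq$ with the space of objects of $\X$ equipped with an endomorphism. That space is $\Fun(B\N,\X)^\simeq$, and the assignment is left inverse to $\deg^*$.
\end{proof}

\section{Frobenius for stable symmetric monoidal $\infty$-categories}\label{sect:cat}

In \S\ref{sub:tensor} we let $\B$ act on symmetric monoidal $\infty$-categories and show that its morphisms become exact modulo induced objects. In \S\ref{sub:end} we recover the proper Tate construction and the Frobenius on endomorphisms of the unit.

\subsection{Indexed tensor products}\label{sub:tensor}

Let $\SM$ be the $\infty$-category of small symmetric monoidal $\infty$-categories and symmetric monoidal functors. It is presentable and semiadditive, hence a module over $\CMon$ in presentable $\infty$-categories \cite[\S4]{GGN}. Passing to right adjoints, $\CMon^{\op}$ acts on $\SM$, with $\Free(X)$ acting by $\D\mapsto\D^X=\Fun(X,\D)$. By restriction we obtain a monoidal functor
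\begin{equation}\label{eq:cotensor}
\B\to\Fun(\SM,\SM),\qquad V\mapsto(-)^{BV}.
\end{equation}
A morphism $U\colon H\to V$ acts by the indexed tensor product $U_\otimes\colon\D^{BH}\to\D^{BV}$, given by $M\mapsto\bigotimes_{U/H}M$. For example, $c_V$ gives an object the trivial action, and $\nu_{C_p}$ sends $M$ to $M^{\otimes p}$ with the cyclic action.

Let $\St\subset\SM$ be the subcategory of stable $\infty$-categories whose tensor product is exact in each variable, and exact functors. For $\D\in\St$ and a finite $V$-set $S$, write $\one[S]\in\D^{BV}$ for the permutation object.

\begin{defn}
Let $\D,\D'\in\St$. A symmetric monoidal functor $\alpha\colon\D^{BV}\to\D'$ is \emph{admissible} if it is exact and $\alpha(\one[V/K])=0$ for every proper subgroup $K\subset V$.
\end{defn}

An admissible functor kills $\one[S]$ whenever $S^V=\emptyset$. It also kills every object $M$ induced from a proper subgroup $K$, because such an $M$ is a retract of $\one[V/K]\otimes M$.

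\begin{lem}\label{lem:exact}
If $\alpha\colon\D^{BV}\to\D'$ is admissible and $U\colon H\to V$ is a morphism of $\B$, then $\alpha U_\otimes$ is admissible.
\end{lem}

\begin{proof}
Put $I=U/H$, a transitive $V$-set. As $I$ is nonempty, $U_\otimes0=0$. Let $M'\to M\to M''$ be a cofiber sequence in $\D^{BH}$, and consider the cube $J\mapsto M^{\otimes J}\otimes M'^{\otimes(I\smallsetminus J)}$ indexed by the subsets of $I$. Its colimits over $\{|J|\leq k\}$ form a $V$-equivariant filtration from $U_\otimes M'$ to $U_\otimes M$, natural in $M'\to M$, with $k$th layer
\[
\bigoplus_{|J|=k}M''^{\otimes J}\otimes M'^{\otimes(I\smallsetminus J)}.
\]
The last layer is $U_\otimes M''$. For $0<k<|I|$, no $J$ is fixed by $V$, so the layer is a sum of objects induced from proper subgroups and is killed by $\alpha$. Thus $\alpha U_\otimes$ is exact.

For a finite $H$-set $S$, distributivity gives $U_\otimes\one[S]=\one[\Map_H(U,S)]$. By transitivity, $\Map_H(U,S)^V=S^H$. So $\alpha U_\otimes$ kills $\one[H/K]$ whenever $K\neq H$.
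\end{proof}

Let $\pi\colon\D^{BV}\to\D^{\tau V}$ be the Verdier quotient by the thick tensor ideal generated by the $\one[V/K]$ with $K\neq V$. By \cite[Theorems I.3.3 and I.3.6]{NS}, $\D^{\tau V}$ belongs to $\St$, and composition with $\pi$ identifies $\Map_{\St}(\D^{\tau V},\D')$ with the space of admissible functors $\D^{BV}\to\D'$. The construction is functorial in $\D\in\St$.

\subsection{Endomorphisms of the unit}\label{sub:end}

For $\D\in\St$, write $\Gamma_\D=\map(\one,-)\colon\D\to\Sp$ and $R(\D)=\Gamma_\D(\one)$. We use two general facts. First, $\Gamma_\D$ is initial among exact lax symmetric monoidal functors $\D\to\Sp$ \cite[\S6]{Nik16}; it is the unit for Day convolution. Second, $R\colon\St\to\CAlg$ has a fully faithful left adjoint, which sends a ring to its finite modules \cite[\S4.8.5]{HA}.

\begin{lem}\label{lem:end}
For $M\in\D^{BV}$ there is a natural equivalence $\map(\one,\pi M)\simeq(\Gamma_\D M)^{\tau V}$ under $\map(\one,M)=(\Gamma_\D M)^{hV}$. In particular, $\D\to\D^{BV}\to\D^{\tau V}$ induces $\can\colon R(\D)\to R(\D)^{\tau V}$ on underlying spectra.
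\end{lem}

\begin{proof}
Put $G(M)=(\Gamma_\D M)^{\tau V}=\colim_n\map(S^{-n\rho}\otimes\one,M)$. The map $S^0\to S^\rho$ is null on every proper subgroup $K$, so $G(\one[V/K]\otimes M)=0$ for all $M$. Hence $G$ descends to $\D^{\tau V}$. The cofiber of $S^0\to S^\rho$ is built from finitely many cells with proper isotropy, so $\pi$ inverts each $S^{-n\rho}\otimes\one\to\one$. For any exact $G'\colon\D^{\tau V}\to\Sp$, the Yoneda lemma now gives
\[
\Map(G,G'\pi)\simeq\lim_n\Omega^\infty G'\pi(S^{-n\rho}\otimes\one)\simeq\Omega^\infty G'(\one).
\]
So the descended functor is corepresented by $\one$.
\end{proof}

By Lemma \ref{lem:exact}, the morphisms $c_{C_p}$ and $\nu_{C_p}$ induce morphisms $c,\nu\colon\D\to\D^{\tau C_p}$ in $\St$.

\begin{lem}\label{lem:frob}
There is an equivalence of $\E_\infty$-rings $R(\D^{\tau C_p})\simeq R(\D)^{tC_p}$ under which $R(c)\simeq\can$ and $R(\nu)\simeq\varphi$, all naturally in $\D$.
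\end{lem}

\begin{proof}
The exact lax symmetric monoidal functor $M\mapsto(\Gamma_\D M)^{tC_p}$ descends to such a functor $G$ on $\D^{\tau C_p}$ \cite[Theorems I.3.1 and I.3.6]{NS}. The unique lax symmetric monoidal map $\Gamma_{\D^{\tau C_p}}\to G$ is an equivalence by Lemma \ref{lem:end}. The functor $\nu$ thus induces a lax symmetric monoidal transformation $\Gamma_\D\to G\nu$. Another one is obtained from the Tate diagonal of \cite[Proposition III.3.1]{NS}:
\[
\Gamma_\D M\to\big((\Gamma_\D M)^{\otimes p}\big)^{tC_p}\to\big(\Gamma_\D(M^{\otimes p})\big)^{tC_p}.
\]
The two agree because $\Gamma_\D$ is initial. At $M=\one$, the first is $R(\nu)$ and the second is the definition of $\varphi$. The same argument identifies $R(c)$ with $\can$.

For naturality, note that the $\infty$-categories of exact lax symmetric monoidal functors $\D\to\Sp$ form a Cartesian fibration over $\St$. The transformations above are maps between sections of it, or of its pullback along $(-)^{\tau C_p}$. A section which is initial in each fiber is initial among sections \cite[Proposition 2.4.4.9]{HTT}, so the argument applies to all $\D$ at once.
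\end{proof}

\section{The action of $B\N$}\label{sect:action}

The functors $(-)^{\tau V}$ need not compose strictly: there is only a comparison map $\D^{\tau(V\times V')}\to(\D^{\tau V'})^{\tau V}$. We therefore allow all admissible targets having the correct endomorphism ring. These form a monoidal $\infty$-category $\T$, which acts on $\CAlg^F_p$ and has $\B$ as a localization. Theorem A then follows from Theorem \ref{thm:univ}.

\begin{cnstr}
Let $\St^F\subset\St$ be the full subcategory of those $\D$ for which $R(\D)$ is $F_p$-stable. Let $\mathcal{M}\to[1]$ be the Cartesian fibration classified by the inclusion $u\colon\St^F\to\SM$. The endofunctors of $\mathcal{M}$ over $[1]$ form a monoidal $\infty$-category under composition. Such an endofunctor consists of an endofunctor $L$ of $\SM$, an endofunctor $T$ of $\St^F$, and a transformation $Lu\to uT$.

Pulling back along \eqref{eq:cotensor}, we obtain a monoidal $\infty$-category of triples $(V,T,\alpha)$, where $V\in\B$ and $\alpha_\D\colon\D^{BV}\to T\D$ is natural in $\D\in\St^F$. The projections to $\B$ and to $\Fun(\St^F,\St^F)$ are monoidal. The product of $(V,T,\alpha)$ and $(V',T',\alpha')$ consists of $V\times V'$, the functor $TT'$, and the composite
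\begin{equation}\label{eq:product}
(\D^{BV'})^{BV}\xrightarrow{\ \alpha'\ }(T'\D)^{BV}\xrightarrow{\ \alpha\ }TT'\D .
\end{equation}
Let $\T$ be the full subcategory of triples such that, for every $\D\in\St^F$:
\begin{enumerate}
\item[(a)] the functor $\alpha_\D$ is admissible;
\item[(b)] the composite $\D\to\D^{BV}\to T\D$ becomes an equivalence after applying $R$.
\end{enumerate}
\end{cnstr}

\begin{lem}\label{lem:T}
The subcategory $\T$ is monoidal, and the projection $\T\to\B$ has a fully faithful left adjoint $\theta(V)=(V,(-)^{\tau V},\pi)$.
\end{lem}

\begin{proof}
The unit $(0,\id,\id)$ lies in $\T$. Condition (b) passes to products, since the relevant functor is the composite $\D\to T'\D\to TT'\D$. For (a), note that \eqref{eq:product} is exact, and let $K\subset V\times V'$ be proper. If $K\not\supset V'$, then $(V\times V')/K$ has no $V'$-fixed points, so $\alpha'$ kills its permutation object. Otherwise $K=K_0\times V'$ with $K_0\neq V$, and $\alpha'$ sends the permutation object to $\one[V/K_0]$, which $\alpha$ kills.

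By Lemma \ref{lem:end} and the definition of $F_p$-stability, $R(\D)\to R(\D^{\tau H})$ is an equivalence for $\D\in\St^F$. So $(-)^{\tau H}$ preserves $\St^F$, and $\theta(H)\in\T$. Now consider
\[
\Map_\T\big(\theta(H),(V,T,\alpha)\big)\to\Map_\B(H,V).
\]
Its fiber over $U$ is the space of natural exact factorizations of $\alpha U_\otimes\colon\D^{BH}\to T\D$ through $\pi$. This space is contractible, by Lemma \ref{lem:exact} and the universal property of $\D^{\tau H}$. So $\theta$ is a left adjoint whose unit is the identity.
\end{proof}

Define the degree of a morphism of $\T$ to be that of its image in $\B$, and write $\X=\Fun(\CAlg^F_p,\CAlg^F_p)$.

\begin{lem}\label{lem:Theta}
There is a monoidal functor $\Theta\colon\T\to\X$, with $\Theta(V,T,\alpha)\circ R\simeq R\circ T$ naturally in $(V,T,\alpha)$, which inverts all morphisms of degree zero.
\end{lem}

\begin{proof}
The functor $R\colon\St^F\to\CAlg^F_p$ has a fully faithful left adjoint, so it is the localization at the morphisms it inverts. By (b), every $T$ preserves these morphisms. Localization commutes with finite products \cite[Proposition 4.1.7.2]{HA}, so the action of $\T$ on $\St^F$ descends to $\CAlg^F_p$. This defines $\Theta$.

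By Lemma \ref{lem:T}, each object of $\T$ receives an essentially unique morphism of degree zero from the unit $\theta(0)$, and (b) says that $\Theta$ inverts it. The last claim follows by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $A'$ is a $p$-complete $\E_\infty$-ring, then $Y\mapsto\Map(Y,\Map_{\CAlg}(A,A'))=\Map_{\CAlg}(A,A'^{\,Y})$ inverts $\F_p$-homology equivalences. So $\CAlg^F_p$ has $p$-complete mapping spaces, and hence so does $\X$.

Let $\mathcal{Y}$ be any $\infty$-category with $p$-complete mapping spaces. By Lemma \ref{lem:T}, $\T\to\B$ is the localization at the morphisms it inverts, and these have degree zero. Theorem \ref{thm:univ} therefore gives $\Fun(B\N,\mathcal{Y})\simeq\Fun^0(\T,\mathcal{Y})$. Applying this one variable at a time, we find
\begin{equation}\label{eq:powers}
\Fun((B\N)^m,\X^n)\xrightarrow{\ \simeq\ }\Fun^0(\T^m,\X^n)\qquad(m,n\geq0),
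\end{equation}
where a morphism of $\T^m$ has degree zero if all of its components do.

A monoidal functor is a map of bar constructions. So the space of monoidal functors $\mathcal{A}\to\X$ is the end over $\Delta$ of the spaces $\Fun(\mathcal{A}^m,\X^n)^\simeq$. The face and degeneracy maps of the bar construction of $\T$ preserve morphisms of degree zero. Taking ends in \eqref{eq:powers} thus identifies monoidal functors $B\N\to\X$ with monoidal functors $\T\to\X$ which invert the morphisms of degree zero.

By Lemma \ref{lem:Theta}, $\Theta$ factors through a monoidal functor $B\N\to\X$. As $c_{C_p}$ has degree $0$ and $\nu_{C_p}$ has degree $1$, this functor sends $1$ to $\Theta\theta(c_{C_p})^{-1}\circ\Theta\theta(\nu_{C_p})$. By Lemma \ref{lem:frob}, this is $\can^{-1}\circ\varphi=\psi$.
\end{proof}

\section{Models for spaces}\label{sect:models}

In \S\ref{sub:witt} we identify $\bS_p$ with the Frobenius fixed points of the spherical Witt vectors of $\Fbar$. We then deduce Theorem B from Mandell's theorems in \S\ref{sub:padic}, and Theorem C from Theorem B in \S\ref{sub:integral}.

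\subsection{Spherical Witt vectors}\label{sub:witt}

Both $F_p$-stable spectra and $p$-perfect rings are closed under finite limits and retracts, since $(-)^{\tau V}$ is exact.

\begin{lem}\label{lem:segal}
Every product of copies of $\bS_p$ is $F_p$-stable.
\end{lem}

\begin{proof}
For a finite pointed $V$-complex $Y$, the Segal conjecture \cite{AGM} and the tom Dieck splitting identify $(Y\otimes\bS_p)^{hV}$ with the $p$-completion of $\bigoplus_{K\subset V}\Sigma^\infty(Y^K)_{hV/K}$. Take $Y=S^{n\rho}$. The summand for $K=V$ is $\bS_p$, and the others are $n$-connective. So the natural map $\bS_p\to(S^{n\rho}\otimes\bS_p)^{hV}$ has $n$-connective cofiber. This statement passes to products. Now let $n\to\infty$.
\end{proof}

In particular, finite $\bS_p$-modules are $F_p$-stable, and $\bS_p$ is an initial object of $\CAlg_p^{\perf}$.

Let $W$ be the spherical Witt vectors of $\Fbar$ \cite[Example 5.2.7]{Ell}. It is a connective $p$-complete $\E_\infty$-ring with $W\otimes\F_p\simeq\Fbar$ and $\pi_*W=\pi_*\bS_p\otimes_{\Z_p}W(\Fbar)$.

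\begin{lem}\label{lem:witt}
The ring $W$ is $p$-perfect, and the unit $\bS_p\to W^{h\Z}$ is an equivalence, where $\Z$ acts through $\psi$.
\end{lem}

\begin{proof}
A connective $p$-complete spectrum with $\F_p$-homology concentrated in degree $0$ is the $p$-completion of a sum of spheres, indexed by a basis of that homology. This applies to $W$, where the basis is countable. It also applies to a countably infinite product of copies of $\bS_p$, because $\F_p\otimes-$ preserves products of connective spectra. So $W$ is a retract of this product, and is $F_p$-stable by Lemma \ref{lem:segal}. (A similar passage from sums to products appears in \cite[\S4]{Nik26}, where it is credited to P\"utzst\"uck.)

On $\pi_0\Fbar^{tC_p}=\Fbar$, the maps $\can$ and $\varphi$ are $x\mapsto x$ and $x\mapsto x^p$. By naturality along $W\to\Fbar$, the map $\psi_W$ induces $x\mapsto x^p$ on $W\otimes\F_p=\Fbar$. This is bijective, and $x\mapsto x-x^p$ is surjective with kernel $\F_p$. Both claims follow, since they can be checked on $\F_p$-homology.
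\end{proof}

The forgetful functor $i^*\colon\CAlg_p^{\varphi=1}\to\CAlg_p^{\perf}$ is conservative and creates limits and initial objects. Since $\CAlg_p^{\perf}$ has limits indexed by $S^1$, it has a right adjoint $i_*$. Here $i^*i_*A=A^{h\Z}$ is the limit over the $S^1$-orbit of $A$. Lemma \ref{lem:witt} says that $i_*W$ is the initial object $\bS_p$. Consequently, for all $A\in\CAlg_p^{\varphi=1}$, composition with $\bS_p\to W$ gives
\begin{equation}\label{eq:adj}
\Map_{\CAlg_p^{\varphi=1}}(A,\bS_p)\simeq\Map_{\CAlg}(A,W).
\end{equation}

\subsection{The $p$-adic model}\label{sub:padic}

We use the following results on cochains. We write $P^0$ for $\mathrm{Sq}^0$ when $p=2$.

\begin{rec}\label{rec:mandell}
Let $X$ be a simply connected $p$-complete space of finite type.
\begin{enumerate}
\item Evaluation $X\to\Map_{\CAlg_{\Fbar}}(\Fbar^X,\Fbar)$ is an equivalence \cite{Man}.
\item The cotangent complex of $\Fbar^X$ over $\Fbar$ vanishes. This is \cite[Theorem 2.4.9]{DAG} for $p$-finite spaces, and $\Fbar^X$ is a filtered colimit of cochain algebras of such spaces.
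\item Suppose that an $\E_\infty$-algebra $C$ over $\Fbar$ has $\pi_k\Fbar\cong\pi_kC$ for $k\geq-1$, and that each $\pi_kC$ is finite-dimensional and spanned by fixed points of $P^0$. Then $C\simeq\Fbar^X$ for some such $X$ \cite{Man}.
\item Let $C$ be an $\E_\infty$-algebra over $\F_p$ which is finite as a module, so that $C^{tC_p}\simeq C\otimes_{\F_p}\F_p^{tC_p}$. Let $\mu\colon\F_p^{tC_p}\to\F_p$ be the $\F_p$-linear projection to degree $0$. Then $(1\otimes\mu)\varphi$ acts on each $\pi_kC$ as a unit multiple of $P^0$. Indeed, $\varphi(x)$ is the total power operation $x^{\otimes p}\in\pi_{kp}C^{hC_p}$ times a homogeneous unit of $\pi_*\F_p^{tC_p}$; see \cite[\S IV.1]{NS} and \cite{Wil}.
\end{enumerate}
\end{rec}

\begin{prop}\label{prop:points}
Let $A\in\CAlg_p^{\varphi=1}$, and suppose that $A\otimes\Fbar\simeq\Fbar^X$ with $X$ as in Recollection \ref{rec:mandell}. Then base change is an equivalence
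\[
\Map_{\CAlg_p^{\varphi=1}}(A,\bS_p)\to\Map_{\CAlg_{\Fbar}}(A\otimes\Fbar,\Fbar)\simeq X .
\]
\end{prop}

\begin{proof}
By \eqref{eq:adj}, we must show that $\Map_{\CAlg}(A,W)\to\Map_{\CAlg}(A,\Fbar)$ is an equivalence. The Postnikov tower of $W$ and the tower of truncated Witt vectors build $W$ from $\Fbar$ by limits and square-zero extensions. Each extension is by a shift of a $W(\Fbar)$-module of finite length. By Recollection \ref{rec:mandell}(2), the cotangent complex of $A$ satisfies $L_A\otimes\Fbar=0$. So the spectrum of derivations from $A$ into any such module vanishes, and maps from $A$ lift uniquely along each extension \cite[\S7.4.1]{HA}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be as in the theorem. The $p$-completion of $\Sigma^\infty_+X$ is a finite $\bS_p$-module. So its dual $\bS_p^X$ is finite, hence $F_p$-stable, and $\bS_p^X\otimes\F_p\simeq\F_p^X$. Since $\psi$ is natural and is invertible on $\bS_p$, it is invertible on the limit $\bS_p^X$. Thus the limit exists in $\CAlg_p^{\varphi=1}$ and satisfies the two stated conditions. By Proposition \ref{prop:points},
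\[
\Map(\bS_p^X,\bS_p^Y)\simeq\Map\big(Y,\Map(\bS_p^X,\bS_p)\big)\simeq\Map(Y,X),
\]
which proves full faithfulness.

Now let $A$ satisfy the two conditions, and put $C=A\otimes\F_p$. This is a coproduct of $\E_\infty$-rings, and $\varphi_A=\can\circ\psi_A$. So $\varphi_C$ is identified with
\[
\psi_A\otimes\varphi_{\F_p}\colon A\otimes\F_p\to A\otimes\F_p^{tC_p}\simeq C^{tC_p}.
\]
The map of spectra $\mu\varphi_{\F_p}\colon\F_p\to\F_p$ preserves $1$, so it is the identity. Hence $(1\otimes\mu)\varphi_C=\psi_A\otimes\id$, and $P^0$ is bijective on $\pi_*C$ by Recollection \ref{rec:mandell}(4). It is then a bijective Frobenius-semilinear operator on each $\pi_k(A\otimes\Fbar)$, so these spaces are spanned by fixed vectors, by Lang's theorem \cite{Lang}. Recollection \ref{rec:mandell}(3) gives an equivalence $\eta\colon A\otimes\Fbar\simeq\Fbar^X$, where $X$ has finite total cohomology.

The equivalence $X\simeq\Map(A,\bS_p)$ of Proposition \ref{prop:points} is adjoint to a map $A\to\bS_p^X$ in $\CAlg_p^{\varphi=1}$ whose base change to $\Fbar$ is $\eta$. Both sides are finite $\bS_p$-modules, so this map is an equivalence.
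\end{proof}

\subsection{The integral model}\label{sub:integral}

\begin{proof}[Proof of Theorem C]
As above, it suffices to show that $X\to\Map_{\CAlg^{\varphi=1}}(\bS^X,\bS)$ is an equivalence. Put $\widehat X=\prod_pX^\wedge_p$ and $\mathbb{A}=\Q\otimes\widehat\Z$. For a commutative $\Q$-algebra $\Lambda$, put
\[
X(\Lambda)=\Map_{\CAlg}(\bS^X,\Lambda)\simeq\Map_{\CAlg_\Q}(\Q^X,\Lambda).
\]
By Theorem B and the arithmetic square $\bS\simeq\Q\times_{\mathbb{A}}\prod_p\bS_p$, we have
\[
\Map_{\CAlg^{\varphi=1}}(\bS^X,\bS)\simeq\Map_{\CAlg}(\bS^X,\bS)\times_{\Map_{\CAlg}(\bS^X,\prod_p\bS_p)}\widehat X\simeq X(\Q)\times_{X(\mathbb{A})}\widehat X .
\]

The algebra $\Q^X$ has a minimal model whose generators are dual to $\pi_*X\otimes\Q$ \cite{Sul}. So $X(\Lambda)$ is simply connected, and evaluation on generators gives $\pi_nX(\Lambda)\cong\pi_nX\otimes\Lambda$, naturally in $X$ and $\Lambda$. Also $\pi_n\widehat X=\pi_nX\otimes\widehat\Z$. The maps from $X$ induce $x\mapsto x\otimes1$.

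We claim that $\pi_n\widehat X\to\pi_nX(\mathbb{A})$ is induced by the inclusion $\widehat\Z\subset\mathbb{A}$. Both maps are additive and natural in $X$, and $\pi_nX\otimes\widehat\Z$ is generated by the images of $\pi_nS^n\otimes\widehat\Z$ under maps $S^n\to X$. So we may assume that $X=S^n$. An element $(\lambda_p)\in\widehat\Z$ is then a family of maps $S^n\to(S^n)^\wedge_p$ of degrees $\lambda_p$. Its image is the ring map $\Q^{S^n}\to\mathbb{A}^{S^n}$ obtained by pulling back cochains along them. This multiplies the fundamental class by $(\lambda_p)$, which proves the claim.

The sequence $0\to\Z\to\Q\oplus\widehat\Z\to\mathbb{A}\to0$ stays exact after tensoring with $\pi_nX$, since $\mathbb{A}$ is flat. The Mayer--Vietoris sequence now shows that $X\to X(\Q)\times_{X(\mathbb{A})}\widehat X$ is an equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} J.~F. Adams, J.~H. Gunawardena and H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).

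\bibitem{Ant} B.~Antieau, \emph{Spherical Witt vectors and integral models for spaces}, arXiv:2308.07288.

\bibitem{AF} D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, Higher Structures 4 (2020).

\bibitem{AMGR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{A naive approach to genuine $G$-spectra and cyclotomic spectra}, arXiv:1710.06416.

\bibitem{Car} S.~Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.

\bibitem{CJ} D.~Clausen and M.~\O rsnes Jansen, \emph{The reductive Borel--Serre compactification as a model for unstable algebraic $K$-theory}, Selecta Math. 30 (2024).

\bibitem{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem{Hor} G.~Horel, \emph{Binomial rings and homotopy theory}, J. Reine Angew. Math. (2024).

\bibitem{Hum} J.~E. Humphreys, \emph{The Steinberg representation}, Bull. Amer. Math. Soc. 16 (1987).

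\bibitem{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956).

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, 2009.

\bibitem{DAG} J.~Lurie, \emph{Derived Algebraic Geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ell} J.~Lurie, \emph{Elliptic Cohomology II: Orientations}, 2018.

\bibitem{Man} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).

\bibitem{ManZ} M.~A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006).

\bibitem{Nik16} T.~Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.

\bibitem{Nik26} T.~Nikolaus, \emph{The generalized Segal conjecture and the coalgebraic Frobenius}, arXiv:2611.33372.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

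\bibitem{Jan} M.~\O rsnes Jansen, \emph{Unstable algebraic $K$-theory: homological stability and other observations}, arXiv:2405.02065.

\bibitem{Qui} D.~Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic integers}, Lecture Notes in Math. 341, 1973.

\bibitem{Sol} L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in Theory of Finite Groups, Benjamin, 1969.

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Wil} D.~Wilson, \emph{Mod 2 power operations revisited}, arXiv:1905.00054.

\bibitem{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. 36 (2023); arXiv:1910.00999.

\end{thebibliography}

\end{document}
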